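# The Lazarus interface with error control: Teukolsky data measure the distance to Kerr

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lazarus method continues a numerical black hole merger with the Teukolsky equation once the geometry is judged close to Kerr. Existing tests of closeness are either heuristic or characterize exact Kerr data only. We prove a quantitative test. On a compact shell around the hole, let $\eta$ be the Sobolev norm of the Cauchy data of $\Psi_0$ and $\Psi_4$ in the quasi-Kinnersley tetrad, plus the constraint violation. Near any Kerr slice enclosing the hole, $\eta$ is bounded above and below by constant multiples of the distance from the data to the set of all Kerr slices. No derivatives are lost, and no gauge, boundary or asymptotic condition is imposed. The result holds for every spin and for slices that cross the future horizon. For bounded families of data, we replace the assumption of closeness by conditions computed from the slice. We then show that Teukolsky evolution reproduces the nonlinear $\Psi_4$ with error $O(\eta^2)$ on compact parts of the domain of dependence. Robinson–Trautman data show that neither the speciality invariant nor one of the two Weyl scalars alone can replace $\eta$.

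## I. INTRODUCTION

A binary black hole merger ends in a single hole whose remaining distortions are radiated away. Baker, Campanelli and Lousto [1] used this to join a short numerical simulation to the close-limit approximation [2]. Their procedure has three steps:

1. Decide that a numerical slice has reached the linear regime.
2. Identify a Kerr background and construct Cauchy data for $\Psi_4$.
3. Evolve these data with the Teukolsky equation [3].

They made the decision with the speciality invariant $\mathcal S$ [4] and with the stability of the waveform under changes of the transition time. They measured the error of the procedure in numerical tests.

The second step has since been improved by the quasi-Kinnersley frame [5,6] and by coordinates built from the curvature [7]. For the first step there are now invariants that vanish exactly on Kerr data. Bäckdahl and Valiente Kroon [8] obtain one from an elliptic problem, and García-Parrado [9] gives a local one. Closest to the present work, Gasperín and Williams [10] show that an algebraic measure of the deviation from type D, together with its normal derivative, characterizes type D data. With asymptotic conditions it characterizes Kerr data.

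These theorems describe the zero set of an invariant, but on a merger slice the invariant is only small. As far as we know, none of these invariants has been shown to bound the distance to Kerr or the error of the waveform. Bhagwat *et al.* [11] applied the measures of Ref. [9] to a merger. They noted that the dependence of the measures on the perturbation amplitude was not known theoretically, and calibrated them on one quasinormal mode. The recent nonlinear stability theorems [12] take closeness to Kerr as their hypothesis.

Here we supply the missing estimates. For a quantity $\eta$ computed from one slice, we prove
$$
C^{-1}\eta\le \operatorname{dist}(\text{data},\text{Kerr})\le C\eta,
\qquad
\|\Psi_4-\psi_{\rm Teuk}\|\le C\eta^2 .
$$
The main observation is that the Cauchy data of $\Psi_0$ and $\Psi_4$, together with the constraints, form a system for the Weyl tensor whose symbol is injective at all nonzero *complex* covectors. This gives an inequality of Korn type that needs no boundary conditions.

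Section II fixes the framework, and Section III states the criterion. Section IV reconstructs the Kerr background when $\eta$ vanishes, exactly or to first order. Section V proves the two-sided estimate, and Section VI bounds the error of the evolution. Section VII tests the criterion on Robinson–Trautman data. An auxiliary estimate is derived in the Appendix.

## II. SUMMARY OF THE FRAMEWORK

### A. The initial data

We use signature $(+,-,-,-)$ and the GHP formalism [13]. The slice is the shell $\Sigma=\{1\le|x|\le2\}\subset\mathbb R^3$, with future unit normal $T$. The data are $d=(\gamma,K)$, with $\gamma$ positive definite and $K=-\frac12\mathcal L_T\gamma$. We fix a unit of length and an integer $s\ge6$, and write
$$
\mathcal X^k=H^{k+2}(\Sigma)\times H^{k+1}(\Sigma).
$$
The data need not satisfy the constraints. Their violation is
$$
\mathcal C=\big(R+(\operatorname{tr}K)^2-|K|^2,\ \operatorname{div}K-D\operatorname{tr}K\big).
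$$
Define
$$
\begin{aligned}
Q&=[\mathrm{Ric}+(\operatorname{tr}K)K-K^2]^{\rm TF}+i\operatorname{curl}K,\\
\dot Q&=i\operatorname{curl}Q+2(\operatorname{tr}K)Q-3[KQ]^{\rm TF}.
\end{aligned}\tag{2.1}
$$
Here TF denotes the symmetric trace-free part, and curl is symmetrized. For vacuum data, $Q$ represents the self-dual Weyl tensor. By the Bianchi identities, $\dot Q$ is its covariant derivative along the normal geodesics [14].

### B. The tetrad

We call $d$ *regular* if at every point one eigenvalue of $Q$ has strictly larger modulus than the other two. Call this eigenvalue $2\Psi_2$, and let $w$ be its complex eigenvector with $w\cdot w=1$. Set
$$
\mathcal D=Q-\Psi_2(3\,w\otimes w-\gamma).\tag{2.2}
$$
This is a smooth algebraic function of $Q$ and $\gamma$. Let $\dot{\mathcal D}$ be its derivative in the direction $\dot Q$.

The vector $w$ determines the quasi-Kinnersley tetrad $(l,n,m,\bar m)$, up to a spin-boost and the exchange $l\leftrightarrow n$, $m\leftrightarrow\bar m$ [5]. In this tetrad $\Psi_1=\Psi_3=0$, and the two components of $\mathcal D$ are $\Psi_0$ and $\Psi_4$ up to nonzero factors. Thus $(\mathcal D,\dot{\mathcal D})$ is a tensorial form of their Cauchy data.

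In this tetrad the vacuum Bianchi identities give
$$
\begin{aligned}
(\text{Þ}'-\rho')\Psi_0&=3\sigma\Psi_2, &\quad \text{Þ}\Psi_2&=3\rho\Psi_2+\sigma'\Psi_0,\\
(\eth'-\tau')\Psi_0&=3\kappa\Psi_2, & \eth\Psi_2&=3\tau\Psi_2+\kappa'\Psi_0 .
\end{aligned}\tag{2.3}
$$
Combine these with the Ricci identity $\text{Þ}\sigma-\eth\kappa=(\rho+\bar\rho)\sigma-(\tau+\bar\tau')\kappa+\Psi_0$. The result is
$$
\big[(\text{Þ}-4\rho-\bar\rho)(\text{Þ}'-\rho')-(\eth-4\tau-\bar\tau')(\eth'-\tau')-3(\Psi_2+\sigma\sigma'-\kappa\kappa')\big]\Psi_0=0.\tag{2.4}
$$
Its primed version holds for $\Psi_4$. Exact equations of this kind are known [15].

These wave equations are homogeneous, and on Kerr they are the Teukolsky equations. Hence vacuum data with $\mathcal D=\dot{\mathcal D}=0$ have a type D development near the interior of $\Sigma$, in agreement with Ref. [10]. Likewise, a linearized solution on Kerr with $\delta\mathcal D=\delta\dot{\mathcal D}=0$ has $\delta\Psi_0=\delta\Psi_4=0$ there.

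### C. The Kerr family

Let $\mathcal M=\mathbb R\times(0,\infty)\times S^2$, with points $(v,r,N)$. For $b=(M,\mathbf a)$, with $M>0$ and $\mathbf a\in\mathbb R^3$, the ingoing Kerr metric is
$$
g_b=\frac{\Delta}{\varrho^2}e^2-2e\,dr-\Big|\varrho\,dN-\frac{\mathbf a\times N}{\varrho}\,e\Big|^2,\tag{2.5}
$$
where
$$
e=dv-(\mathbf a\times N)\cdot dN,\qquad \varrho^2=r^2+(\mathbf a\cdot N)^2,\qquad \Delta=r^2-2Mr+|\mathbf a|^2 .
$$
This form is smooth on the axis, on the future horizon and at $\mathbf a=0$. The vector $-\partial_r$ is the future ingoing principal null direction. The group $G=\mathbb R\times SO(3)$ acts on the family by translating $v$ and rotating $N$ and $\mathbf a$ together.

A *Kerr slice* is the data set $d(\iota,b)$ induced by a spacelike immersion $\iota:\Sigma\to(\mathcal M,g_b)$ of class $H^{s+3}$. It *encloses the hole* if $N\circ\iota$ has nonzero degree on the spheres $|x|=$ const. We define
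$$
\operatorname{dist}(d)=\inf_{\iota,b}\|d-d(\iota,b)\|_{\mathcal X^s}.\tag{2.6}
$$
The infimum runs over all masses, spins, slicings and spatial coordinates.

## III. DETERMINING THE LINEAR REGIME

### A. The speciality invariant

In the tetrad above, the invariant of Refs. [1,4] is exactly
$$
\mathcal S=\frac{27(1-y)^2}{(3+y)^3},\qquad y=\frac{\Psi_0\Psi_4}{\Psi_2^2}.\tag{3.1}
$$
It sees only the product of the two radiative scalars. Section VII shows that this loses essential information.

### B. A two-sided criterion

We use instead
$$
\eta(d)=\|\mathcal D\|_{H^s}+\|\dot{\mathcal D}\|_{H^{s-1}}+\|\mathcal C\|_{H^s}.\tag{3.2}
$$
Computing $\eta$ requires no background and no solution of a differential equation.

**Theorem 1.** *Let $d_0=d(\iota_0,b_0)$ be a smooth Kerr slice enclosing the hole. There are a neighborhood $\mathcal O$ of $d_0$ in $\mathcal X^s$ and a constant $C$ such that*
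$$
C^{-1}\eta(d)\le\operatorname{dist}(d)\le C\eta(d)\qquad\text{for all } d\in\mathcal O.\tag{3.3}
$$
*Moreover, there is a smooth map $d\mapsto(\iota,b)$, taking $d_0$ to $(\iota_0,b_0)$, such that $\|d-d(\iota,b)\|_{\mathcal X^s}\le C\eta(d)$.*

A test for the linear regime should not presuppose closeness to Kerr. To remove that assumption, define
$$
\begin{gathered}
u=(-\Psi_2)^{-1/3},\qquad U=n\wedge l+m\wedge\bar m,\qquad \xi_a=U_{ab}\nabla^bu,\\
c=\operatorname{Re}\xi\cdot\operatorname{Re}\xi+2\operatorname{Re}(1/u).
\end{gathered}\tag{3.4}
$$
Our convention is $(n\wedge l)_{ab}=n_al_b-l_an_b$. The normal derivative of $u$ is taken from $\dot Q$, so all these quantities are computed on the slice. Since $\Sigma$ is simply connected, there are three global choices of $u$ and two of $U$. For Kerr, with the appropriate choices and orientation,
$$
u=M^{-1/3}(r-i\,\mathbf a\cdot N),\qquad \xi=M^{-1/3}\partial_v,\qquad c=M^{-2/3}.\tag{3.5}
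$$

**Theorem 2.** *Let $\mathcal B$ be a set of smooth regular data, bounded in each $C^k$, with $\gamma$ uniformly positive and with a uniform gap between the largest modulus of an eigenvalue of $Q$ and the other two. Suppose there is $c_0>0$ such that each $d\in\mathcal B$ satisfies, for some choice of $u$ and $U$ and with $n\cdot T=1$,*
$$
\operatorname{Re}u\ge c_0,\qquad \operatorname{Re}(\xi\cdot n)\ge c_0,\qquad c\ge c_0,\qquad \Big|\oint_{|x|=1}\frac{U}{u^2}\Big|\ge c_0 .\tag{3.6}
$$
*Then there are $\delta>0$ and $C$ such that (3.3) holds for every $d\in\mathcal B$ with $\eta(d)+\|\operatorname{Im}\xi\|_{C^0}\le\delta$.*

Every smooth Kerr slice enclosing the hole satisfies (3.6) for some $c_0$. The quantity $\operatorname{Im}\xi$ enters only the threshold and not the estimate.

## IV. CONSTRUCTING THE KERR BACKGROUND

### A. The parameters and the coordinates

We use the standard Killing spinor identities [16]. In a type D vacuum spacetime, $U/u^2$ is closed, $\xi$ is a complex Killing field, and
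$$
\nabla_c(uU_{ab})=-4\mathcal P_{abcd}\,\xi^d,\qquad \mathcal P_{ab}{}^{cd}\nabla_c\xi_d=\frac{U_{ab}}{2u^2}.\tag{4.1}
$$
Here $\mathcal P$ is the projector onto self-dual two-forms. If $\xi$ is real, then
$$
\nabla_c(uU_{ab})=-4\mathcal P_{abcd}\,\xi^d,\qquad \nabla_a\xi_b=\operatorname{Re}(U_{ab}/u^2).\tag{4.2}
$$
This is a closed first-order system for $z=(uU,\xi)$. The curvature is an algebraic function of $z$, since $\Psi_2=-u^{-3}$. We call $z$ *admissible* if $\xi$ is real and $\operatorname{Re}u$, $\xi\cdot n$ and $c$ are positive.

**Lemma 1.** *Consider triples consisting of parameters $b$, a point of $\mathcal M$, and an oriented, time-oriented orthonormal frame there. The map sending a triple to the frame components of $z$ is a submersion onto the admissible values. Its fibers are the orbits of $G$.*

*Proof.* An admissible $z$ determines the directions $l,n$ and the oriented plane orthogonal to them. Choose $v$, $N$ and an oriented isometry from that plane to $T_NS^2$. The group $G$ acts simply transitively on these choices.

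Let $\xi_\perp\in T_NS^2$ be the image of the component of $\xi$ in the plane. By (2.5) and (3.5), a matching triple must satisfy
$$
M=c^{-3/2},\qquad r-i\,\mathbf a\cdot N=M^{1/3}u,\qquad N\times\mathbf a=M^{2/3}|u|\,\xi_\perp .\tag{4.3}
$$
These equations determine $M$, $r$ and $\mathbf a$ uniquely and smoothly. Normalizing $n$ by $\xi\cdot n=M^{-1/3}$ and identifying it with $-\partial_r$ fixes the frame. The remaining component $\xi\cdot l$ matches because $c$ does. $\square$

Now let $h$ be a $C^s$ linearized vacuum solution on a piece of Kerr $g=g_b$, with $\delta\Psi_0=\delta\Psi_4=0$. For $g_\epsilon=g+\epsilon h$, the Ricci tensor and the scalars $\Psi_0,\Psi_4$ are $O(\epsilon^2)$.

The identities (4.1) and the Killing equation follow from the Bianchi and Ricci identities. In that derivation these tensors, and at most two of their derivatives, enter as error terms. The identities therefore hold for $g_\epsilon$ up to $O(\epsilon^2)$. In particular,
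$$
Y(h)=\partial_\epsilon\operatorname{Im}\xi\,\big|_{\epsilon=0}\tag{4.4}
$$
is a Killing field of $g$. It is linear in $h$. It vanishes for gauge perturbations and for the parameter variations $\dot g(\dot b)=\partial_\epsilon g_{b+\epsilon\dot b}|_{\epsilon=0}$.

**Lemma 2.**

(a) *A simply connected type D vacuum spacetime with admissible $z$ admits a local isometry into some $(\mathcal M,g_b)$.*

(b) *If $Y(h)=0$, then locally $h=\mathcal L_\zeta g+\dot g(\dot b)$.*

(c) *On a connected open set, the pairs $(\zeta,\dot b)$ with $\mathcal L_\zeta g+\dot g(\dot b)=0$ are exactly the generators of $G$.*

Part (a) is a form of the characterizations of Mars and of Ferrando and Sáez [17]. We prove it by Cartan's method, which also gives part (b).

*Proof.* Along a geodesic from a point $p$, in a parallel frame, (4.2) is an ordinary differential equation for $z$. So $z(p)$ determines the curvature along all these geodesics. The Jacobi equation then determines the metric in normal coordinates.

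By Lemma 1, there is thus an isometry from a neighborhood of $p$ into Kerr. Two such isometries differ by an element of $G$ on a connected overlap. They can therefore be continued along paths, and simple connectivity gives (a).

For (b), the fields of $g_\epsilon$, with $\xi$ replaced by $\operatorname{Re}\xi$, satisfy the same ordinary differential equations up to $O(\epsilon^2)$. By Lemma 1, we can choose a smooth curve of Kerr triples with the same value of $z$ at $p$. In normal coordinates the two metrics then differ by $O(\epsilon^2)$. Differentiating at $\epsilon=0$ gives (b).

For (c), the variation $\dot b$ and the one-jet of $\zeta$ at a point define a variation of a triple that leaves $z$ unchanged. By Lemma 1 it is tangent to an orbit of $G$. Subtracting the corresponding generator leaves $\dot b=0$ and a Killing field with zero one-jet. Such a field vanishes. $\square$

### B. The acceleration and NUT charge

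The next lemma is a version of Wald's theorem [18] for the neighborhood of a shell. The idea of excluding acceleration and NUT charge by their axis singularities is his.

**Lemma 3.** *Let $\mathcal U$ be a tubular spacetime neighborhood of the interior of a smooth Kerr slice enclosing the hole, with the pulled-back metric. If $h$ is a $C^s$ linearized vacuum solution on $\mathcal U$ with $\delta\Psi_0=\delta\Psi_4=0$, then $h=\mathcal L_\zeta g+\dot g(\dot b)$ on $\mathcal U$.*

*Proof.* By Lemma 2(c), $Y(h)$ is a combination of $\partial_v$ and a rotation fixing $\mathbf a$. Choose polar coordinates $(\theta,\phi)$ about the axis of that rotation, taken along $\mathbf a$ if $\mathbf a\neq0$. In this proof $x=\cos\theta$.

We use the type D vacuum metrics with acceleration $\alpha$ and NUT parameter $\nu$, from Eqs. (6), (14) and (19) of Ref. [19]. In ingoing coordinates, and to first order in $(\alpha,\nu)$, they are
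$$
\Omega^{-2}\Big[\frac{\Delta}{\varrho^2}e^2-2e\,dr-\frac{\varrho^2}{P}dx^2-\frac{P}{\varrho^2}f^2\Big],\tag{4.5}
$$
where now
$$
\begin{gathered}
e=dv-[a(1-x^2)-2\nu x]\,d\phi,\qquad f=a\,dv-(r^2+a^2)\,d\phi,\\
\varrho^2=r^2+(\nu+ax)^2,\qquad \Omega=1-\alpha rx,\qquad P=(1-x^2)(1-2\alpha Mx).
\end{gathered}
$$
Their Weyl scalar gives $u=(M-i\nu+i\alpha aM)^{-1/3}\hat u$, with $\hat u=(r-i\nu-iax)/\Omega$.

The vector $\hat\xi^a=U^{ab}\nabla_b\hat u$ annihilates $r$ and $x$. To first order it satisfies
$$
e(\hat\xi)=\Omega^2\partial_r\hat u=1-i\alpha ax^2,\qquad f(\hat\xi)=i\Omega^2\partial_x\hat u=a+i\alpha r^2 .
$$
Hence $\hat\xi=(1-i\alpha a)\partial_v-i\alpha\partial_\phi$. The perturbation (4.5) therefore has
$$
Y=M^{-1/3}\Big[\Big(\frac{\nu}{3M}-\frac{4\alpha a}{3}\Big)\partial_v-\alpha\,\partial_\phi\Big].\tag{4.6}
$$
There is a unique pair $(\alpha,\nu)$ for which this equals $Y(h)$.

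The metric (4.5) is smooth on the half-axis $x=\pm1$ in the coordinates
$$
v_\pm=v\pm2\nu\phi,\qquad \phi_\pm=(1\mp2\alpha M)\phi .
$$
Let $h^\pm$ be its first variation in these coordinates. Then $h^\pm$ is smooth on $\mathcal M$ away from the half-axis $x=\mp1$, and
$$
h^+-h^-=\mathcal L_{2\phi W}\,g,\qquad W=2\alpha M\partial_\phi-2\nu\,\partial_v .\tag{4.7}
$$

Since $Y(h-h^\pm)=0$, Lemma 2(b) represents $h-h^\pm$ locally by pairs $(\zeta^\pm,\dot b^\pm)$. By Lemma 2(c), continuing such a pair around a loop adds a generator of $G$. This generator depends additively on the loop.

Choose a sphere in $\mathcal U$, homologous to $|x|=$ const in the shell and transverse to the half-axis $\theta=\pi$. Near each intersection point, $(\zeta^-,\dot b^-)$ is single valued. By (4.7), the pair $(\zeta^--2\phi W,\dot b^-)$ represents $h-h^+$ there. Its increment around the point is $-4\pi W$ times the sign of the intersection.

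On the punctured sphere the increments sum to zero, while the signs sum to the degree, up to an overall sign. The degree is nonzero, so $W=0$. Thus $\alpha=\nu=0$ and $Y(h)=0$. Since $\mathcal U$ is simply connected, the local pairs of Lemma 2(b) join into a global one. $\square$

## V. CONTROLLING THE GEOMETRY BY THE CAUCHY DATA

Near $d_0$, the map
$$
F=(\mathcal D,\dot{\mathcal D},\mathcal C):\ \mathcal X^s\to H^s\times H^{s-1}\times H^s
$$
is smooth, because $H^{s-1}$ is an algebra and the selected eigenvalue is simple. Its norm is $\eta$. The map $\Phi(\iota,b)=d(\iota,b)$ is smooth from $H^{s+3}\times\mathbb R^4$ to $\mathcal X^s$, and $F\circ\Phi=0$.

Let $L=DF(d_0)$, and let $\mathcal V$ be the range of $D\Phi(\iota_0,b_0)$. It consists of parameter variations plus the variations $\mathcal G\zeta$ caused by displacing the slice along $\zeta=\zeta^0T+\zeta^i\partial_i$. The ADM equations give
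$$
\mathcal G\zeta=(\partial_i\zeta_j+\partial_j\zeta_i,\ -\partial_i\partial_j\zeta^0)+\text{lower order},\tag{5.1}
$$
where $\zeta_j=\gamma_{jk}\zeta^k$. The lower-order terms are bounded in $\mathcal X^s$ by $C\|\zeta\|_{H^{s+2}}$.

### A. The curvature

We use the coercive inequality of Aronszajn and Smith [20]. Let $A$ be a first-order linear system with smooth coefficients on a smooth compact domain. Suppose its principal symbol is injective at every point for every nonzero complex covector. Then, without boundary conditions,
$$
\|q\|_{H^1}\le C(\|Aq\|_{L^2}+\|q\|_{L^2}).
$$
Applying this to derivatives of $q$ gives
$$
\|q\|_{H^s}\le C(\|Aq\|_{H^{s-1}}+\|q\|_{H^{s-1}}).\tag{5.2}
$$

**Lemma 4.** *For all $\delta d\in\mathcal X^s$,*
$$
\|\delta Q\|_{H^s}\le C(\|L\,\delta d\|+\|\delta d\|_{\mathcal X^{s-1}}).\tag{5.3}
$$

*Proof.* Call a term lower order if it is bounded, in the norm under discussion, by $C\|\delta d\|_{\mathcal X^{s-1}}$. The trace of $\delta Q$ is lower order in $H^s$. Let $q$ be the trace-free part of $\delta Q$.

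Complete the background eigenvector $w=e_0$ to a complex basis with $e_\pm\cdot e_0=e_\pm\cdot e_\pm=0$ and $e_+\cdot e_-=1$. Let $\Pi$ be the projection that retains only the components $q_{++}$ and $q_{--}$. It is globally defined. Linearizing (2.1) and (2.2) at $\mathcal D=0$ gives, up to lower-order terms,
$$
\delta\mathcal D=\Pi q\ \text{ in }H^s,\qquad \delta\dot{\mathcal D}=i\,\Pi\operatorname{curl}q\ \text{ in }H^{s-1}.
$$
Next, $\operatorname{div}\mathrm{Ric}^{\rm TF}=\frac16DR$. Also, $\operatorname{div}\operatorname{curl}K$ is a multiple of the curl of the momentum constraint, plus terms of the form $\mathrm{Ric}\cdot K$. Hence $\|\operatorname{div}q\|_{H^{s-1}}$ is bounded by $C\|\delta\mathcal C\|_{H^s}$ plus lower-order terms.

It remains to apply (5.2) to
$$
Aq=(D(\Pi q),\ \Pi\operatorname{curl}q,\ \operatorname{div}q).
$$
Let $k\ne0$ be a complex covector with components $k_\pm=k\cdot e_\pm$ and $k_0=k\cdot e_0$. Suppose the symbol of $A$ at $k$ annihilates $q$.

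The first component gives $q_{++}=q_{--}=0$. The second gives $q(e_\pm,e_\pm\times k)=0$. Now $e_\pm\times e_\mp$ is a nonzero multiple of $e_0$, and $e_\pm\times e_0$ is a multiple of $e_\pm$. So the second component says
$$
k_+q_{+0}=0,\qquad k_-q_{-0}=0.\tag{5.4}
$$
The third component, with $q_{00}=-2q_{+-}$, gives
$$
k_\pm q_{+-}+k_0q_{\pm0}=0,\qquad k_+q_{-0}+k_-q_{+0}-2k_0q_{+-}=0.\tag{5.5}
$$
If $k_+\ne0$, these give in turn $q_{+0}=0$, $q_{+-}=0$ and $q_{-0}=0$. The case $k_-\neq0$ is symmetric. If $k_+=k_-=0$, then $k_0\neq0$ and (5.5) gives $q=0$ directly. The symbol is therefore injective. $\square$

### B. The metric and the extrinsic curvature

**Lemma 5.** *We have $\ker L=\mathcal V$. Moreover, $\|\delta d\|_{\mathcal X^s}\le C\|L\,\delta d\|$ for all $\delta d$ in the orthogonal complement $\mathcal V^\perp\subset\mathcal X^s$.*

*Proof.* The inclusion $\mathcal V\subset\ker L$ follows from $F\circ\Phi=0$.

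Conversely, let $L\,\delta d=0$. Then $\delta d$ satisfies the linearized constraints. It generates a $C^s$ linearized solution on a globally hyperbolic tubular neighborhood of the interior of $\Sigma$. By Section II B this solution has $\delta\Psi_0=\delta\Psi_4=0$. Lemma 3 shows that, in the interior, $\delta d$ is a parameter variation plus $\mathcal G\zeta$.

We check the regularity of $\zeta$ up to the boundary. Equation (5.1), with its first component differentiated once, expresses all second derivatives of $\zeta$ linearly in $\zeta$ and $\partial\zeta$, with a source in $H^{s+1}$. Integration along curves bounds $\zeta$ and $\partial\zeta$ up to the boundary. Iteration then gives $\zeta\in H^{s+3}$. Thus $\ker L=\mathcal V$, and $\mathcal V$ is closed.

For the estimate, recall that in three dimensions $Q$ and $\mathcal C$ determine the full Riemann tensor of $\gamma$ and the tensor $D_{[i}K_{j]k}$, up to terms algebraic in $K$. In coordinates, the principal parts of their linearizations are the flat operators $\operatorname{inc}\delta\gamma$ and $\partial_{[i}\delta K_{j]k}$ of the Appendix. By Lemma 4, both are bounded in $H^s$ by the right side of (5.3).

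The Appendix and (5.1) then give
$$
\inf_\zeta\|\delta d-\mathcal G\zeta\|_{\mathcal X^s}\le C(\|L\,\delta d\|+\|\delta d\|_{\mathcal X^{s-1}}).\tag{5.6}
$$
Suppose that $\delta d_j\in\mathcal V^\perp$ have unit norm and that $L\,\delta d_j\to0$. Every weak limit lies in $\mathcal V\cap\mathcal V^\perp=\{0\}$. By Rellich's theorem, $\delta d_j\to0$ in $\mathcal X^{s-1}$. The right side of (5.6) then tends to zero, while the left side equals one. This contradiction proves the estimate. $\square$

### C. The nonlinear estimate

*Proof of Theorem 1.* Restrict $\Phi$ to the affine space through $(\iota_0,b_0)$ orthogonal to $\ker D\Phi$. Its derivative is then an isomorphism onto the closed space $\mathcal V$. By the inverse function theorem, every $d$ near $d_0$ can be written
$$
d=\Phi(\iota,b)+p,\qquad p\in\mathcal V^\perp,
$$
with $(\iota,b,p)$ depending smoothly on $d$. Since $F$ vanishes at $\Phi(\iota,b)$,
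$$
F(d)=Lp+\int_0^1\big[DF(\Phi(\iota,b)+tp)-L\big]p\,dt .
$$
On a small enough neighborhood, Lemma 5 absorbs the integral. Hence $\operatorname{dist}(d)\le\|p\|_{\mathcal X^s}\le C\eta(d)$.

For the reverse inequality, choose $R$ so that $F$ is Lipschitz on the ball of radius $2R$ about $d_0$. Take $\mathcal O$ inside the ball of radius $R$, and let $d'$ be any Kerr slice. If $d'$ lies in the larger ball, then $\eta(d)=\|F(d)-F(d')\|\le C\|d-d'\|$. Otherwise $\|d-d'\|\ge R$ while $\eta(d)$ is bounded, and the same inequality holds. $\square$

*Proof of Theorem 2.* Suppose the statement fails. Then there are $d_j\in\mathcal B$ with $\eta+\|\operatorname{Im}\xi\|_{C^0}\to0$ that violate (3.3) with $C=j$. A subsequence converges smoothly, together with $u$ and $U$. The limit $d_\infty$ is regular, satisfies (3.6), and has $\eta=0$ and $\operatorname{Im}\xi=0$.

By Section II B, its development is of type D near the interior of $\Sigma$. The Killing field $\operatorname{Im}\xi$ vanishes on a hypersurface, so it vanishes identically. Thus $z$ is admissible near the slice. Lemma 2(a) gives an immersion $\iota$ of the interior of $\Sigma$ into Kerr that induces $d_\infty$.

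By (3.5) and (3.6), $r\circ\iota$ stays in a compact subset of $(0,\infty)$. The bounds on $\xi\cdot n$ also bound the boost between $T$ and the stationary principal frames of (2.5). So $d\iota$ is bounded and the image is relatively compact. The Gauss–Weingarten equations now extend $\iota$ smoothly to the boundary.

The form $U/u^2$ is closed on $\mathcal M$, which retracts onto $S^2$. The last condition in (3.6) therefore forces a nonzero degree. Theorem 1 applies at $d_\infty$ and contradicts the choice of the $d_j$. $\square$

## VI. THE TEUKOLSKY EQUATION

Let $d_0$ be as in Theorem 1, with $\iota_0$ an embedding onto an acausal hypersurface. Let $\mathcal R$ be a compact lens-shaped region in the future domain of dependence of its interior. By this we mean a region bounded by $\Sigma$ and by spacelike future boundaries, and foliated by a time function $t$ with $t=0$ on $\Sigma$. It may contain a segment of the world line of a distant observer. On $\mathcal R$ we write
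$$
\|\psi\|_k=\sup_t\sum_{|\beta|\le k}\|\partial^\beta\psi\|_{L^2(\mathcal R_t)},
$$
including time derivatives.

Let $d$ be vacuum data near $d_0$, and let $\bar d=d(\iota,b)$ be the Kerr slice supplied by Theorem 1. Evolve both in the wave-map gauge relative to $g_{b_0}$, starting from its lapse and shift. Call the resulting metrics $g$ and $\bar g$. The metric $\bar g$ is the Kerr metric $g_b$ in other coordinates, and the common gauge identifies the points of the two spacetimes.

In both metrics use the quasi-Kinnersley tetrad, with spin and boost fixed by the same smooth algebraic rule relative to a principal tetrad of $g_{b_0}$. Let $\psi_{\rm Teuk}$ solve the Teukolsky equation on $\bar g$, with the values of $\Psi_4[g]$ and $\partial_t\Psi_4[g]$ on $\Sigma$ as Cauchy data.

**Theorem 3.** *There are a neighborhood of $d_0$ in $\mathcal X^s$ and a constant $C_{\mathcal R}$ such that all vacuum data in the neighborhood satisfy*
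$$
\|\Psi_4[g]-\psi_{\rm Teuk}\|_{s-2}\le C_{\mathcal R}\,\eta(d)^2 .\tag{6.1}
$$
*In particular, the error is $O(\eta^2)$ pointwise. The same holds for $\Psi_0$.*

*Proof.* We use Cauchy stability for quasilinear wave systems [21]. For data close to $d_0$ in $\mathcal X^s$, the solutions exist on $\mathcal R$ and are bounded in $\|\cdot\|_{s+2}$. They depend on the data in a Lipschitz way in $\|\cdot\|_{s+1}$. Theorem 1 therefore gives
$$
\|g-\bar g\|_{s+1}\le C\eta .
$$
The tetrad and the Weyl scalars are smooth functions of the metric and its first two derivatives. Since $\Psi_4[\bar g]=0$, it follows that $\|\Psi_4[g]\|_{s-1}\le C\eta$.

Let $\mathcal T_g$ be the primed version of the operator in (2.4). Then $\mathcal T_g\Psi_4[g]=0$ exactly, and $\mathcal T_{\bar g}$ is the Teukolsky operator. The coefficients involve at most four derivatives of the metric. Those of $\mathcal T_g-\mathcal T_{\bar g}$ are thus $O(\eta)$ in $\|\cdot\|_{s-3}$.

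The error has zero Cauchy data and satisfies
$$
\mathcal T_{\bar g}(\Psi_4[g]-\psi_{\rm Teuk})=(\mathcal T_{\bar g}-\mathcal T_g)\Psi_4[g].
$$
Since $s-3\ge3$, the Sobolev product estimate bounds the right side by $C\eta^2$ in $\|\cdot\|_{s-3}$. The energy estimate for the wave operator $\mathcal T_{\bar g}$ gains one derivative and gives (6.1). $\square$

Because $\Psi_3=0$ in this tetrad, a further Lorentz transformation of size $O(\eta)$ changes $\Psi_4$ only by $O(\eta^2)$. Other tetrad prescriptions of that accuracy therefore give the same order of error.

## VII. APPLICATION TO ROBINSON–TRAUTMAN DATA

Robinson–Trautman spacetimes [22] are vacuum solutions with a twist-free repeated principal direction $l$. In an adapted tetrad they have $\Psi_0=\Psi_1=0$ and $\Psi_2=-M/r^3$. For $M>0$, every smooth metric on the initial two-sphere generates such a solution toward the future.

Take a small quadrupolar deformation of the round sphere. Choose a spacelike shell in $r>2M$, foliated by the spheres of constant retarded time and radius. Its data are as close to a Schwarzschild slice as we wish. Its spheres are not round, since the quadrupole decays only exponentially.

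These data are not locally Kerr. If they were, the vanishing twist would force $\mathbf a=0$. The spheres would then be cuts of the standard null cones at constant $\Psi_2$, and hence round. Section IV and Lemma 2 are not needed for this step, but Theorem 1 is needed for the conclusion: $\eta=0$ would make the data a Kerr slice, so $\eta>0$ and $\operatorname{dist}(d)>0$.

On the other hand, a null rotation about $l$ removes $\Psi_3$ and preserves $\Psi_0=\Psi_1=0$. By (3.1), $\mathcal S=1$ throughout the spacetime. No quantity that vanishes when $\mathcal S\equiv1$ can therefore bound the distance to Kerr. This includes the time derivative of $\mathcal S$ suggested in Ref. [1] as a supplement.

The same example has $\Psi_0\equiv0$, and its time reverse has $\Psi_4\equiv0$. Neither scalar can be omitted from $\eta$.

The requirement that the slice enclose the hole is also necessary. A small shell lying off the axis in a weakly accelerating black hole spacetime has $\eta=0$. It has $\operatorname{Im}\xi\neq0$ by (4.6), so its distance to Kerr is positive.

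## VIII. DISCUSSION

The Cauchy data of $\Psi_0$ and $\Psi_4$ on a single shell, together with the constraint violation, measure the full nonlinear deviation from Kerr. The deviation is taken modulo mass, spin, slicing and coordinates. Since (3.3) is two-sided, any other quantity that bounds this distance near a Kerr slice is at least a constant multiple of $\eta$.

The same number governs all three steps of the Lazarus procedure. It signals the linear regime, it bounds the mismatch with the fitted background, and its square bounds the error of the evolution.

The results have limits. The constants come from a compactness argument and depend on the shell and the background, so the theorems give rates rather than a numerical threshold. Theorem 3 assumes exact vacuum data and covers compact regions, as in extraction at finite radius. It is not uniform in time and does not reach null infinity. We have made no numerical tests.

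The optimal constant in Lemma 5 is the reciprocal of the lowest nonzero singular value of the linear operator $L$. Computing it for the slicings used in simulations would calibrate the criterion to leading order against all perturbations at once.

## APPENDIX: RECOVERING THE GAUGE VECTOR

We derive the Sobolev form of the classical Saint-Venant compatibility estimate. For a one-form $\omega$ on $\Sigma$, let $J\omega$ be the mean-zero solution of the flat Neumann problem with Laplacian $\operatorname{div}\omega$ and with normal derivative equal to the normal component of $\omega$. Since $\Sigma$ is simply connected, Hodge theory [23] gives, for $k\ge1$,
$$
\|J\omega\|_{H^{k+1}}\le C\|\omega\|_{H^k},\qquad \|\omega-dJ\omega\|_{H^k}\le C\|d\omega\|_{H^{k-1}}.\tag{A1}
$$

Let $p\in H^{s+2}$ be symmetric, and set
$$
\omega_{jk}=(\partial_jp_{ki}-\partial_kp_{ji})\,dx^i .
$$
The components of $d\omega_{jk}$ form $\operatorname{inc}p$, which is the flat linearized Riemann tensor up to a constant factor. Define
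$$
\lambda_{jk}=J\omega_{jk},\qquad \vartheta_k=(p_{ki}+\lambda_{ik})\,dx^i,\qquad X_k=J\vartheta_k .
$$
If $d\lambda_{jk}$ is replaced by $\omega_{jk}$, the terms of $d\vartheta_k$ cancel. By (A1), $\|d\vartheta_k\|_{H^{s+1}}\le C\|\operatorname{inc}p\|_{H^s}$. Applying (A1) again, and using the antisymmetry of $\lambda$, we obtain $X\in H^{s+3}$ with
$$
\|p-\partial_{(i}X_{j)}\|_{H^{s+2}}\le C\|\operatorname{inc}p\|_{H^s},\qquad \|X\|_{H^{s+2}}\le C\|p\|_{H^{s+1}} .\tag{A2}
$$

For symmetric $\chi\in H^{s+1}$, set $\varphi_j=J(\chi_{ji}dx^i)$ and $\varphi=J(\varphi_jdx^j)$. By (A1) and the symmetry of $\chi$, the form $d(\varphi_jdx^j)$ is bounded in $H^{s+1}$ by $C\|\partial_{[i}\chi_{j]k}\|_{H^s}$. Hence $\varphi\in H^{s+3}$ satisfies
$$
\|\chi-\partial_i\partial_j\varphi\|_{H^{s+1}}\le C\|\partial_{[i}\chi_{j]k}\|_{H^s},\qquad \|\varphi\|_{H^{s+2}}\le C\|\chi\|_{H^s}.\tag{A3}
$$
Taking $(p,\chi)=\delta d$, $\zeta_j=X_j/2$ and $\zeta^0=-\varphi$ in (5.1) gives (5.6).
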